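\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{On Zarankiewicz's bounds for finitely homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zarankiewicz problem, homogeneous structures, NIP, valued vector spaces, hypercontractivity}
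\subjclass[2020]{Primary 05C35, 03C45; Secondary 03C15, 05C65}

\begin{document}

\begin{abstract}
We prove that a structure homogeneous in a finite relational language has almost-linear Zarankiewicz bounds if and only if it is NIP. In the NIP case, every $K_{t,\ldots,t}$-free $r$-partite hypergraph on $n$ vertices induced by a fixed formula has
\[
 O\!\left(n^{r-1}(\log n)^c\right)
\]
edges, with $c$ independent of $t$. No classification of these structures is used. The bound extends to all relations whose bipartite forms can be read in such structures, and so gives a common model-theoretic explanation of the almost-linear bounds for ordered and valued vector spaces. In particular, it holds in every amalgamation class with $2^{o(n^2)}$ labelled structures on $n$ points. The proof combines homogeneity with tree-indexed random walks and hypercontractivity.
\end{abstract}
\maketitle

\section{Introduction}

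How many edges can a bipartite graph on $n$ vertices have if it contains no $K_{t,t}$? This is \emph{Zarankiewicz's problem}, and the general upper bound is $O_t(n^{2-1/t})$ \cite{KST}. Geometry lowers the exponent. Incidence graphs of points and lines in the real plane have $O(n^{4/3})$ edges \cite{ST}, and there are similar savings for semialgebraic graphs \cite{FPSSZ} and for graphs definable in distal structures \cite{CGS}. In the presence of an infinite field, however, points and lines keep the exponent above $1$.

The exponent $1$ is attained in structures that model theorists regard as linear. Basit, Chernikov, Starchenko, Tao, and Tran \cite{BCSTT} obtained the bound $O(n^{r-1}(\log n)^c)$ for semilinear $r$-partite hypergraphs in ordered vector spaces. Gou, Mittal, Tran, and Yang \cite{GMTY} obtained it in valued vector spaces. Chernikov and Starchenko \cite{CS} proved linear bounds for graphs in one-based stable theories. Almost-linear bounds in the $1$-semi-equational theories of Chernikov and Mennen \cite{CM} were proved by Gou, Mirabi, Mittal, Tran, and Yang \cite{GMMTY} and independently by Tong \cite{Tong}. Walsberg \cite{Wal2} proposed near-linear bounds as a notion of linearity in their own right, and showed that they imply NIP.

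Each of these upper bounds starts from a decomposition of the relation into inequalities, valuative comparisons, or nearly laminar families. The authors of \cite{GMTY} seek a purely model-theoretic reason for almost-linear bounds, and put forward valued vector spaces as a test case beyond the semi-equational framework. We give such a reason, in a setting where no decomposition is assumed.

A countable structure $\M$ in a finite relational language is \emph{finitely homogeneous} if every isomorphism between finite substructures extends to an automorphism. These structures are the Fra\"iss\'e limits of amalgamation classes, and they have quantifier elimination; see \cite{Mac}. A structure is \emph{NIP} if every formula $\varphi(x;y)$ defines a family of finite VC-dimension. Simon \cite{Sim} classified the primitive finitely homogeneous NIP structures of rank one, and suggested that in general they are built from linear orders and trees. Walsberg \cite{Wal1} conjectured that those in a binary language are trace definable in dense linear orders. Our main theorem establishes the Zarankiewicz bound that this picture predicts, in languages of every arity.

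For finite sets $B_1,\ldots,B_r$, put
\[
 \delta(B_1,\ldots,B_r):=\sum_{j=1}^r\prod_{i\ne j}|B_i|,
 \qquad n:=\sum_{j=1}^r|B_j|.
\]
Thus $\delta(B_1,\ldots,B_r)\le rn^{r-1}$. A subset of $B_1\times\cdots\times B_r$ is \emph{$K_{t,\ldots,t}$-free} if it contains no product of $t$-element sets.

\begin{mainthm}\label{thm:A}
Let $\M$ be a finitely homogeneous structure.
\begin{enumerate}
\item Suppose that $\M$ is NIP. For every $r\ge2$ and every formula $\varphi(x_1,\ldots,x_r;y)$ there is a constant $c$, and for every $t$ a constant $C$, with the following property. If $b\in M^{|y|}$, the sets $B_j\subseteq M^{|x_j|}$ are finite, and the relation $E\subseteq B_1\times\cdots\times B_r$ induced by $\varphi(x_1,\ldots,x_r;b)$ is $K_{t,\ldots,t}$-free, then
\begin{equation}\label{eq:main}
 |E|\le C\,\delta(B_1,\ldots,B_r)\,(\log(2+n))^c.
\end{equation}
\item If $\M$ is not NIP, then some formula induces $K_{2,2}$-free graphs with $n$ vertices and $\Omega(n^{3/2})$ edges for arbitrarily large $n$.
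\end{enumerate}
\end{mainthm}

Part (2) is immediate, and the content of the theorem is part (1). NIP alone gives only a bound $O(n^{2-1/d})$ for graphs, with $d$ depending on the formula \cite{FPSSZ}. We know of no earlier almost-linear bound for finitely homogeneous NIP structures in general.

An infinite vector space is not finitely homogeneous. The next definition brings vector spaces within reach, because addition disappears once the variables are separated into two groups.

\begin{defn}\label{def:finitary}
A relation $R\subseteq Y\times Z$ is \emph{finitary} if there are a finitely homogeneous NIP structure $\M$ and a parameter-free formula $\varphi(x;y)$ such that, for all finite $A\subseteq Y$ and $B\subseteq Z$, there are maps $f:A\to M^{|x|}$ and $g:B\to M^{|y|}$ with
\[
 (a,b)\in R\quad\Longleftrightarrow\quad \M\models\varphi(f(a);g(b))
 \qquad(a\in A,\ b\in B).
\]
We call $(\M,\varphi)$ a \emph{witness}. A relation $R\subseteq Y_1\times\cdots\times Y_r$ is finitary if, for every $j$, it is finitary as a relation between $Y_j$ and $\prod_{i\ne j}Y_i$.
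\end{defn}

This is a bipartite variant of Walsberg's local trace definability \cite{Wal2}.

\begin{mainthm}\label{thm:B}
\leavevmode
\begin{enumerate}
\item Every $K_{t,\ldots,t}$-free restriction $E$ of a finitary $r$-ary relation to a finite product $B_1\times\cdots\times B_r$ satisfies \eqref{eq:main}. The exponent $c$ depends only on $r$ and the witnesses, and $C$ depends in addition on $t$.
\item Finitary relations are closed under Boolean combinations. They include the semilinear relations in ordered and in valued vector spaces, and all relations definable in one-based stable theories or in $(2,1)$-semi-equational theories.
\end{enumerate}
\end{mainthm}

Part (1) is Theorem~\ref{thm:hyper} and part (2) is Proposition~\ref{prop:examples}. Together they recover the polylogarithmic bounds of \cite{BCSTT} and \cite{GMTY} in all arities. They do not recover the explicit exponents of those papers, and we make no claim about $(k,1)$-semi-equations with $k\ge3$.

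Theorem~\ref{thm:A} also has a consequence that can be stated without model theory.

\begin{maincor}\label{cor:C}
Let $\mathcal K$ be an amalgamation class in a finite relational language, with $2^{o(n^2)}$ members on the vertex set $\{1,\ldots,n\}$. Then \eqref{eq:main} holds, uniformly over the members of $\mathcal K$, for the $K_{t,\ldots,t}$-free hypergraphs induced by any fixed quantifier-free formula.
\end{maincor}

Amalgamation is essential here. Real point--line incidence graphs form a hereditary class with only $2^{O(n\log n)}$ labelled members, and yet they can have $\Omega(n^{4/3})$ edges. By Corollary~\ref{cor:C}, no choice of finitely many extra relations puts them all inside an amalgamation class with $2^{o(n^2)}$ members.

The proof looks for \emph{twins}: vertices $a,a'$ that have the same type over most neighbours of $a$. An ordering of low crossing number supplies pairs that any fixed set of parameters rarely distinguishes. The difficulty is that a neighbour of $a$ is not fixed, but is correlated with $a$. If a neighbour does distinguish $a$ from $a'$, then homogeneity and NIP allow us to replace it by boundedly many vertices lying farther along a branching random walk. We arrange the replacements so that reaching distance $L$ costs only a factor $e^{O(L)}$ in probability. After a reweighting of the edges, the walk mixes within a small multiple of $\log n$ steps, and the distant vertices behave like fixed parameters. Consequently either twins exist, or a constant fraction of the average degree survives on $n^{1-\eps}$ vertices of one side. The second alternative can recur only $O(\log\log n)$ times.

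Several ingredients are borrowed. Low-crossing orderings are due to Welzl and Chazelle \cite{Wel,CW}, and were applied to Zarankiewicz's problem in \cite{CMY,GMMTY}. The link between hypercontractivity and the spreading of sets goes back to Ahlswede and G\'acs \cite{AG}. Gluing conditionally independent copies is familiar from work on Sidorenko's conjecture \cite{Sze}. Its role here is modelled on the recovery of a canonical base from a Morley sequence in stability theory.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains all the model theory needed for the upper bound. Section~\ref{sec:hyper} reweights a graph so that its random walk mixes quickly. Section~\ref{sec:elim} describes two operations on tree-indexed walks, and Section~\ref{sec:schedule} bounds their total cost. Section~\ref{sec:twins} finds twins in bipartite graphs, and Section~\ref{sec:arity} passes to hypergraphs. Section~\ref{sec:examples} treats examples and lower bounds, and deduces Theorem~\ref{thm:A} and Corollary~\ref{cor:C}. Logarithms are natural.

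\section{Preliminaries on finitely homogeneous structures}\label{sec:prelim}

Fix a finitely homogeneous NIP structure $\M$ and an integer $N\ge1$, and put $X:=M^N$. Let $k\ge2$ bound the arities of the relation symbols. Through Theorem~\ref{thm:twins}, all constants may depend on $\M$ and $N$.

The type of a tuple from $X$ over $W\subseteq X$ means its type over the coordinates of the elements of $W$. We write $\equiv_W$ for equality of these types. We say that $W$ \emph{splits} a set $I\subseteq X$ if $a\not\equiv_Wa'$ for some $a,a'\in I$.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $W$ splits $I$, then so does a subset of $W$ with at most $k-1$ elements.
\item There is $d\ge2$ such that, for all $m\ge0$ and $j\ge1$, at most $(m+j+1)^{dj}$ types of $j$-tuples from $X$ occur over a set of at most $m$ elements of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
By quantifier elimination, two different types over $W$ disagree on an atomic formula. At least one of its argument places holds a variable, which proves (1). For (2), there are finitely many forms of atomic formula. By NIP and the Sauer--Shelah lemma, each form has polynomially many patterns of truth values over $m$ elements. So there are at most $(m+2)^d$ types of single elements, for a suitable $d$. Adding the entries of a $j$-tuple one at a time gives the stated bound.
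\end{proof}

\begin{fact}[\cite{Wel,CW}]\label{fact:welzl}
Let $d>1$ and $n\ge2$, and let $\mathcal F$ be a family of subsets of a set $A$ with $|A|\le n$. Suppose that any $m\ge1$ members of $\mathcal F$ cut $A$ into at most $Km^d$ parts. Then $A$ has a linear order in which each member of $\mathcal F$ separates $O_{K,d}(n^{1-1/d}\log n)$ pairs of consecutive elements.
\end{fact}

From now on put $\eps:=1/(4d)$, with $d$ as in Lemma~\ref{lem:basic}.

\begin{lem}[Low-crossing order]\label{lem:order}
Let $n$ be sufficiently large, let $|A|\le n$, and let $f:A\to X$. There is a linear order on $A$ such that every $W\subseteq X$ with $|W|\le k-1$ splits $\{f(a),f(a')\}$ for at most $n^{1-3\eps}$ consecutive pairs $a,a'$.
\end{lem}

\begin{proof}
Let $\mathcal F$ consist of the preimages under $f$ of the sets defined by atomic formulas with parameters. Any $m$ of these involve at most $km$ elements of $X$, so Fact~\ref{fact:welzl} applies by Lemma~\ref{lem:basic}(2). The type of $f(a)$ over $W$ is determined by boundedly many members of $\mathcal F$, and $n^{1-1/d}\log n=o(n^{1-3\eps})$.
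\end{proof}

The next lemma says that a bounded set of parameters which splits many sets can be dispensed with.

\begin{lem}[Replacement of parameters]\label{lem:replace}
There is an integer $m\ge2$ with the following property. Let $W,Z,I_1,\ldots,I_m\subseteq X$, with $|Z|\le2k$. If $W\cup Z$ splits every $I_j$, then some $I_j$ is split by $W\cup\bigcup_{i\ne j}I_i$.
\end{lem}

\begin{proof}
Choose $m$ with $2^m>(km+2k+1)^{2dk}$. By Lemma~\ref{lem:basic}(1), there are $a_j^0,a_j^1\in I_j$ and $W_j\subseteq W$ such that $|W_j|\le k-1$ and $a_j^0\not\equiv_{W_j\cup Z}a_j^1$. Put $W':=\bigcup_jW_j$, and for $\sigma\in\{0,1\}^m$ put $a^\sigma:=(a_1^{\sigma_1},\ldots,a_m^{\sigma_m})$.

Suppose that the conclusion fails. Then changing one entry of $\sigma$ does not change the type of $a^\sigma$ over $W'$, so all the tuples $a^\sigma$ have the same type over $W'$. By homogeneity, some automorphism fixes $W'$ pointwise and sends $a^\sigma$ to $(a_1^0,\ldots,a_m^0)$. Let $\zeta$ enumerate $Z$, and let $\zeta_\sigma$ be its image under this automorphism. Then
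\[
 (a_j^0,\zeta_\sigma)\equiv_{W_j}(a_j^{\sigma_j},\zeta)\qquad(1\le j\le m).
\]
The type on the right determines $\sigma_j$. Hence the $2^m$ tuples $\zeta_\sigma$ have distinct types over $W'\cup\{a_1^0,\ldots,a_m^0\}$. This set has at most $km$ elements, contradicting Lemma~\ref{lem:basic}(2).
\end{proof}

\section{Hypercontractive couplings}\label{sec:hyper}

Let $A$ and $B$ be disjoint finite sets. A \emph{coupling} is a probability measure $\lambda$ on $A\times B$. We write $\mu,\nu$ for its marginals and $\lambda(b\mid a),\lambda(a\mid b)$ for its conditional laws. Points of marginal mass zero are ignored. The \emph{random walk} $z_0,z_1,\ldots$ starts with $z_0\sim\mu$ and moves between the two sides according to the conditional laws. For even $L\ge2$, put
\[
 h_L(a,a'):=\frac{\Pr[z_0=a,\ z_L=a']}{\mu(a)\mu(a')},
 \qquad
 \chi_L(\lambda):=\sum_{a,a'}\mu(a)\mu(a')h_L(a,a')^2.
\]
We have $\chi_L(\lambda)\ge1$, with equality exactly when $z_0$ and $z_L$ are independent.

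\begin{prop}[Reweighting]\label{prop:tilt}
Let $|A|\le n$, and let $\lambda_0$ be a coupling whose first marginal satisfies $\mu_0(a)\ge1/(2n)$ for all $a\in A$. For every $\theta\in[1/2,1)$ there is a coupling $\lambda$, supported within the support of $\lambda_0$, such that:
\begin{enumerate}
\item $\chi_L(\lambda)\le n^{\theta^L}$ for every even $L\ge2$;
\item with $\lambda$-probability at least $7/8$, both ratios
\[
 \frac{\lambda(b\mid a)}{\lambda_0(b\mid a)}
 \qquad\text{and}\qquad
 \frac{\lambda(a\mid b)}{\lambda_0(a\mid b)}
\]
are at most $16(2n)^{3(1-\theta)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p:=1+\theta$, so that the conjugate exponent is $p/\theta$. Choose nonnegative functions $\xi$ on $A$ and $\eta$ on $B$, of norm one in $L^p(\mu_0)$ and $L^p(\nu_0)$, that maximize
\[
 \omega:=\E_{\lambda_0}[\xi(a)\eta(b)].
\]
Constant functions show that $\omega\ge1$. The equality case of H\"older's inequality gives
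\begin{equation}\label{eq:EL}
 \E_{\lambda_0}[\eta(b)\mid a]=\omega\,\xi(a)^\theta,
 \qquad
 \E_{\lambda_0}[\xi(a)\mid b]=\omega\,\eta(b)^\theta.
\end{equation}
Define $\lambda(a,b):=\xi(a)\eta(b)\lambda_0(a,b)/\omega$. By \eqref{eq:EL}, its marginals are $\mu=\xi^p\mu_0$ and $\nu=\eta^p\nu_0$.

For nonnegative $u$ and $v$, the maximality of $\omega$ gives
\[
 \E_\lambda[u(a)v(b)]
 =\omega^{-1}\E_{\lambda_0}[(\xi u)(a)(\eta v)(b)]
 \le\|u\|_{L^p(\mu)}\|v\|_{L^p(\nu)}.
\]
Thus each of the two conditional expectation operators $P$ of $\lambda$ satisfies $\|Pv\|_{p/\theta}\le\|v\|_p$. For $q\ge p$, Jensen's inequality gives $(Pv)^{q/p}\le P(v^{q/p})$, and hence $\|Pv\|_{q/\theta}\le\|v\|_q$. Starting from the exponent $2$ and iterating, we find that the $L$-step operator $P_L$ satisfies $\|P_Lv\|_q\le\|v\|_2$ with $q=2\theta^{-L}$.

Take $v=h_L(a,\cdot)$. Then $P_Lv(a)=\|v\|_2^2$, so
\[
 \mu(a)^{1/q}\|v\|_2^2\le\|P_Lv\|_q\le\|v\|_2.
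\]
Therefore $\|v\|_2^2\le\mu(a)^{-\theta^L}$, and concavity gives
\[
 \chi_L(\lambda)\le\sum_a\mu(a)^{1-\theta^L}\le n^{\theta^L}.
\]
This proves (1).

The two ratios in (2) equal $\eta(b)/(\omega\xi(a)^\theta)$ and $\xi(a)/(\omega\eta(b)^\theta)$. The lower bound on $\mu_0$ gives $\xi\le2n$, and then \eqref{eq:EL} gives $\eta\le(2n)^{1/\theta}\le(2n)^2$. So the product of the ratios is at most $(2n)^{3(1-\theta)}$. The first ratio is less than $1/16$ with $\lambda$-probability at most $\sum_{a,b}\mu(a)\lambda_0(b\mid a)/16=1/16$, and the same holds for the second. Outside these two events, both ratios obey the stated bound.
\end{proof}

\section{The cost of eliminating marked vertices}\label{sec:elim}

This section and the next prove the following comparison between correlated parameters and fixed parameters.

\begin{thm}[Decorrelation]\label{thm:key}
For every $\tau\in(0,1)$ there is $K_0>0$ with the following property. Let $\lambda$ be a coupling on $A\times B$, and assign to each $y\in A\cup B$ a set $\widehat y\subseteq X$ with at most two elements. Suppose that
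\[
 \lambda\{(a,b):\widehat b\text{ splits }\widehat a\}\ge\tau.
\]
Then for every even $L\ge2$ there is $W\subseteq X$ with $|W|\le k-1$ and
\[
 \mu\{a:W\text{ splits }\widehat a\}\ge e^{-K_0L}\chi_L(\lambda)^{-k}.
\]
\end{thm}

Fix $\lambda$, the sets $\widehat y$, and $L$, and write $\chi_L=\chi_L(\lambda)$. All trees below are finite and properly coloured with the two colours $A$ and $B$. A \emph{configuration} $z$ on a tree $T$ assigns to each vertex $v$ an element $z_v$ of the set named by its colour. The random walk indexed by $T$ is the probability law
\[
 \bP_T(z):=\prod_{v}\pi(z_v)\prod_{uv\in E(T)}\frac{\lambda(z_u,z_v)}{\pi(z_u)\pi(z_v)},
\]
where $\pi$ is $\mu$ on $A$ and $\nu$ on $B$, and $u$ denotes the end of the edge coloured $A$. Its marginal on a subtree $T'$ is $\bP_{T'}$. If $T$ is a union of subtrees $T_1,\ldots,T_q$, any two of which meet in the same nonempty subtree $Y$, then on the support of $\bP_Y$ we have
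\begin{equation}\label{eq:markov}
 \bP_T=\bP_Y^{\,1-q}\prod_{i=1}^q\bP_{T_i}.
\end{equation}

For a nonempty vertex set $V$, let $[V]$ be the smallest subtree containing it, and let $\ell(V)$ be the number of edges of $[V]$. A subscript on a law denotes a marginal, and inequalities between laws are pointwise.

\begin{defn}\label{def:state}
A \emph{state} consists of a tree $T=[U]$ spanned by a set $U$ of at most $k$ \emph{marked} vertices, a \emph{root} $o\in U$ of colour $A$, a finite set $S\subseteq X$, a probability law $\bQ$ on configurations on $T$, and numbers $\kappa,\beta\ge0$, such that:
\begin{enumerate}
\item[(S1)] $\bQ$-almost surely, $\widehat z_o$ is split by $S\cup\bigcup_{u\in U\setminus\{o\}}\widehat z_u$;
\item[(S2)] $\bQ_{[V]}\le e^{\kappa\ell(V)+\beta}\,\bP_{[V]}$ for every nonempty $V\subseteq U$.
\end{enumerate}
The \emph{depth} of a vertex is its distance from $o$.
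\end{defn}

Let $m$ be as in Lemma~\ref{lem:replace}, and put $K_1:=\log(2m(mk+1)^k)$. Note that $K_1\ge\log4$.

\begin{lem}[Elimination]\label{lem:elim}
In a state, let $U_0\subseteq U\setminus\{o\}$ be nonempty, and put $Y:=[U_0]$. Suppose that every vertex of $U\setminus U_0$ has distance at least $G\ge1$ from $Y$. Form a tree $T^*$ by gluing $m$ copies of $T$ along $Y$, and identify the first copy with $T$. Then there is a state on a subtree of $T^*$, with the same root and the same set $S$, whose marked vertices are copies of vertices of $U\setminus U_0$, and whose parameters are
\[
 \kappa'=\kappa+\frac{\kappa\ell(U_0)+\beta+1}{G},
 \qquad
 \beta'=\beta+K_1.
\]
\end{lem}

\begin{proof}
Let $\bQ^*$ be the following law on $T^*$. Draw the configuration $z_Y$ from $\bQ_Y$, and extend it to the $m$ copies independently, using the conditional law of $\bQ$ given $z_Y$. Each copy then has law $\bQ$. The event
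\[
 \mathcal G:=\{\bQ_Y(z_Y)\ge\tfrac12\bP_Y(z_Y)\}
\]
has probability at least $1/2$.

Let $o_j$ be the $j$-th copy of $o$. We apply Lemma~\ref{lem:replace} with $Z=\bigcup_{u\in U_0}\widehat z_u$ and $I_j=\widehat z_{o_j}$, taking for $W$ the union of $S$ and the sets $\widehat z_u$ over all copies $u$ of vertices in $U\setminus(U_0\cup\{o\})$. Its hypothesis holds almost surely, by (S1) in each copy. In view of Lemma~\ref{lem:basic}(1), almost surely there are an index $j$ and a set $U'\ni o_j$ of at most $k$ copies of vertices of $U\setminus U_0$ such that
\begin{equation}\label{eq:newsplit}
 \widehat z_{o_j}\text{ is split by }S\cup\bigcup_{u\in U'\setminus\{o_j\}}\widehat z_u.
\end{equation}
There are at most $m(mk+1)^k$ pairs $(j,U')$. For one of them, \eqref{eq:newsplit} and $\mathcal G$ hold together with probability at least $e^{-K_1}$. By symmetry we may take $j=1$. Let $\bQ'$ be the marginal on $[U']$ of $\bQ^*$ conditioned on this joint event. Then (S1) holds.

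To verify (S2), let $V\subseteq U'$ be nonempty. If $V$ lies in a single copy, then so does $[V]$, and
\[
 \bQ'_{[V]}\le e^{K_1}\bQ^*_{[V]}\le e^{\kappa\ell(V)+\beta'}\bP_{[V]}.
\]
Otherwise write $V=V_1\sqcup\cdots\sqcup V_q$, where $q\ge2$ and the nonempty sets $V_i$ lie in distinct copies. Put $T_i:=[V_i\cup U_0]$ and $T^+:=\bigcup_iT_i$, so that $T^+\supseteq[V]$. On $\mathcal G$, the old bounds (S2) and the identity \eqref{eq:markov} give
\begin{equation}\label{eq:glue}
 \bQ^*_{T^+}=\bQ_Y^{\,1-q}\prod_{i=1}^q\bQ_{T_i}
 \le\exp\Bigl(q+q\beta+\kappa\sum_{i=1}^q\ell(V_i\cup U_0)\Bigr)\bP_{T^+}.
\end{equation}

An edge of $T_i$ outside $Y$ lies on the path from some $u\in V_i$ to $Y$. This path is an initial segment of the path from $u$ to any vertex of $V$ in another copy, so the edge belongs to $[V]$. Each $T_i$ has at least $G$ such edges, and these edge sets are disjoint. Hence
\[
 \sum_{i=1}^q\ell(V_i\cup U_0)\le\ell(V)+q\,\ell(U_0),
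 \qquad
 q\le\ell(V)/G.
\]
The exponent in \eqref{eq:glue} is therefore at most $\kappa'\ell(V)$. Since $\mathcal G$ depends only on $z_Y$, conditioning and passing to the marginal on $[V]$ give $\bQ'_{[V]}\le e^{K_1+\kappa'\ell(V)}\bP_{[V]}$.
\end{proof}

The second operation replaces distant marked vertices by fixed parameters.

\begin{lem}[Cutting]\label{lem:cut}
In a state, put $\gamma:=\kappa\ell(U)+\beta$, and suppose that some marked vertex has depth at least $kL$. Then there is a state with the same root, whose marked vertices form a proper subset of $U$, and with
\[
 \kappa'=\kappa,\qquad\beta'=\beta+K_1,\qquad|S'|\le|S|+10k\,e^{2\gamma}\chi_L.
\]
\end{lem}

\begin{proof}
Let $v$ be a marked vertex of depth at least $kL$. On the path from $o$ to $v$, consider the $k$ segments between depths $iL$ and $(i+1)L$, for $0\le i<k$. The path from $o$ to each other non-root marked vertex has a last vertex in common with this path. There are at most $k-2$ such last vertices, so some segment contains none of them in its interior. Its interior vertices are unmarked and have degree two. Deleting them leaves trees $T_1\ni o$ and $T_2\ni v$.

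Let $y\in T_1$ and $y'\in T_2$ be the ends of the segment. Both have colour $A$, because $L$ is even. Under $\bP_T$, the joint law of the configurations on $T_1$ and $T_2$ has density $h_L(z_y,z_{y'})$ with respect to $\bP_{T_1}\otimes\bP_{T_2}$.

Let $\mathcal E$ be the event in (S1). For a configuration $x$ on $T_1$, let $p(x)$ be the $\bP_{T_2}$-probability of $\mathcal E$ with $x$ fixed. Put $p_0:=(4e^{2\gamma}\chi_L)^{-1}$. By (S1), (S2), and the Cauchy--Schwarz inequality,
\[
 \bQ\{p<p_0\}\le e^\gamma\,\bP_T(\mathcal E\cap\{p<p_0\})
 \le e^\gamma(\chi_Lp_0)^{1/2}=\tfrac12.
\]

Draw $\lceil1/p_0\rceil$ independent configurations from $\bP_{T_2}$. If $p(x)\ge p_0$, then with probability at least $1-1/e>1/2$, one of them satisfies $\mathcal E$ together with $x$. By averaging, we can fix a sample for which this happens on a set of $x$ of $\bQ$-probability at least $1/4$. Obtain $S'$ by adding to $S$ the sets $\widehat z_u$, for all $u\in U\cap T_2$ and all sampled configurations $z$. Put $U':=U\cap T_1$. Condition $\bQ$ on the chosen set of $x$, and take its marginal on $[U']$. Then (S1) holds by construction, and (S2) holds because the conditioning multiplies probabilities by at most $4$.
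\end{proof}

\section{A schedule of linear total cost}\label{sec:schedule}

We now apply the two operations until only the root is marked. The order must be chosen with care, because $\kappa$ has to stay bounded as $L$ grows. Implied constants in this section depend only on $\M$, $N$, and $\tau$.

The initial state is a single edge with both ends marked. It has $S=\varnothing$, $\kappa=0$, and $\beta=\log(1/\tau)$, and $\bQ$ is $\lambda$ conditioned on the event that $\widehat b$ splits $\widehat a$.

For a power of two $\Lambda$, define the scales
\[
 \rho_i=\rho_i(\Lambda):=\Lambda^{1-3^{-i-1}}\qquad(0\le i\le k).
\]
Fix a power of two $D_0$, depending only on $k$, such that $\rho_{i+1}\ge10\rho_i$ whenever $\Lambda\ge D_0$ and $i<k$. While $U\ne\{o\}$, let $v$ be a non-root marked vertex of least depth, let $D$ be its depth, and apply the first rule that fits.
\begin{enumerate}
\item[(a)] If some marked vertex has depth at least $kL$, apply Lemma~\ref{lem:cut}.
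\item[(b)] If $D<D_0$, apply Lemma~\ref{lem:elim} with $U_0=\{v\}$ and $G=1$.
\item[(c)] Otherwise let $\Lambda$ be the power of two with $\Lambda\le D<2\Lambda$. Choose $i<k$ such that no marked vertex has distance from $v$ in $(\rho_i,\rho_{i+1}]$. Apply Lemma~\ref{lem:elim} with $G=\rho_{i+1}/2$, taking for $U_0$ the marked vertices within distance $\rho_i$ of $v$. Call this an elimination of \emph{level $i$}.
\end{enumerate}
In (c), the index $i$ exists because there are at most $k-2$ marked vertices besides $o$ and $v$, and $o$ has distance $D>\rho_k$ from $v$. The tree $Y=[U_0]$ lies within distance $\rho_i$ of $v$. So $\ell(U_0)\le k\rho_i$, and all other marked vertices have distance at least $\rho_{i+1}-\rho_i\ge G$ from $Y$.

After an elimination, call a marked vertex \emph{fresh} if it lies outside the first copy. The path from $o$ to a fresh copy of $u$ leaves the first copy at a vertex of $Y$, and then continues for $\operatorname{dist}(u,Y)$ edges. In (b), fresh vertices therefore have depth at least $D+1$. In an elimination of level $i$, they have depth at least
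\begin{equation}\label{eq:fresh}
 (D-\rho_i)+(\rho_{i+1}-\rho_i)\ge D+\rho_{i+1}/2.
\end{equation}
In particular $D$ never decreases, and rule (b) is used at most $kD_0$ times. Eliminations occur only when all marked vertices have depth less than $kL$, so fresh vertices have depth less than $3kL$. Thus, at all times,
\begin{equation}\label{eq:length}
 \ell(U)\le3k^2L.
\end{equation}

\begin{lem}[Number of eliminations]\label{lem:count}
Let $\Lambda\ge D_0$ be a power of two, and let $i<k$. At most $5k\Lambda/\rho_{i+1}$ eliminations of level $i$ occur while $\Lambda\le D<2\Lambda$.
\end{lem}

\begin{proof}
Cover $[\Lambda,2\Lambda)$ by at most $5\Lambda/\rho_{i+1}$ intervals $J=[D_1,D_1+\rho_{i+1}/4)$ with $D_1\ge\Lambda$. Fix $J$, and consider the period during which $D\in J\cap[\Lambda,2\Lambda)$. Put
\[
 D_2:=\lceil D_1-\rho_{i+1}/4\rceil,
\]
so that $0\le D_2\le D_1-\rho_i$. Let $\Sigma$ be the set of ancestors at depth $D_2$ of the marked vertices whose depth lies in $J$. It has at most $k-1$ elements, and it contains the ancestor of $v$. We examine how each step changes $\Sigma$.

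A cut adds nothing to $\Sigma$. In an elimination of level less than $i$, each fresh vertex descends from a vertex within distance $\rho_i$ of $v$. It therefore has the same ancestor at depth $D_2$ as $v$, and again nothing is added.

In an elimination of level at least $i$, fresh vertices have depth outside $J$, by \eqref{eq:fresh}. Moreover, every marked vertex with depth in $J$ and the same ancestor as $v$ lies within distance $\rho_{i+1}$ of $v$. By the choice of the level, it belongs to $U_0$ and is removed. So $\Sigma$ gains nothing and loses an element. Hence there are at most $k-1$ such eliminations during the period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We have $\Lambda/\rho_{i+1}\le\Lambda^{1/9}$. Summing Lemma~\ref{lem:count} over levels and powers of two shows that $O(\Lambda^{1/9})$ eliminations occur while $D<2\Lambda$. At most $k$ cuts occur in succession, and eliminations require $D<kL$. So the process stops after $O(L)$ steps, with $U=\{o\}$. Each step adds $K_1$ to $\beta$. Thus $\beta=O(L)$ throughout, and $\beta=O(\Lambda^{1/9})$ while $D<2\Lambda$.

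The boundedly many uses of rule (b) leave $\kappa=O(1)$. In an elimination of level $i$ at scale $\Lambda$, we have $\ell(U_0)=O(\rho_i)$ and $\beta+1=O(\rho_i)$, because $\rho_i\ge\Lambda^{2/3}$. Such a step therefore multiplies $\kappa+1$ by at most $1+O(\rho_i/\rho_{i+1})$. By Lemma~\ref{lem:count}, the logarithm of the product of all these factors is at most a constant times
\[
 \sum_\Lambda\sum_{i<k}\frac{\Lambda}{\rho_{i+1}}\cdot\frac{\rho_i}{\rho_{i+1}}
 =\sum_\Lambda\sum_{i<k}\Lambda^{-3^{-i-2}}=O(1),
\]
where $\Lambda$ ranges over powers of two. Hence $\kappa=O(1)$ throughout.

By \eqref{eq:length}, we now have $\gamma=O(L)$ at every cut. So the final set $S$ satisfies $|S|+1\le e^{O(L)}\chi_L$. In the final state, $\bQ\le e^\beta\mu$ and $S$ splits $\widehat z_o$ almost surely. Therefore
\[
 \mu\{a:S\text{ splits }\widehat a\}\ge e^{-O(L)}.
\]
The set $S$ has at most $(|S|+1)^{k-1}$ subsets of size at most $k-1$. By Lemma~\ref{lem:basic}(1), one of them splits $\widehat a$ with $\mu$-probability at least $e^{-O(L)}\chi_L^{-k}$.
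\end{proof}

\section{Twins and bipartite bounds}\label{sec:twins}

In the next theorem the graph $F$ is arbitrary and need not be definable. This freedom will be used for hypergraphs.

\begin{thm}[Existence of twins]\label{thm:twins}
For every $\tau\in(0,1)$ there is a constant $c$, and for every integer $t\ge1$ a constant $C$, with the following property. Let $A,B$ be finite sets, and let $f:A\to X$ and $g_1,\ldots,g_q:B\to X$ be maps, where $q\ge1$. Let $s\ge1$ be real, and let $F\subseteq A\times B$ satisfy
\[
 |F|>C(\log(2+|A|))^c\,(s|A|+|B|).
\]
Then there are $a\in A$, a $t$-element set $H\subseteq A$, and at least $s$ elements $b$ with $(a,b)\in F$, each of which satisfies
\begin{equation}\label{eq:twins}
 \bigl|\{(a',j)\in H\times\{1,\ldots,q\}:f(a')\not\equiv_{g_j(b)}f(a)\}\bigr|\le\tau tq.
\end{equation}
\end{thm}

\begin{proof}
Suppose that no such $a$ and $H$ exist. For real $n\ge1$, let $\Gamma(n)$ be the maximum of
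\[
 \frac{|F\cap(A'\times B')|}{s|A'|+|B'|}
\]
over nonempty $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\le n$. Clearly $\Gamma(n)\le n$. We shall find $K_2\ge1$, independent of $t$, and $n_1\ge3$, depending on $t$, such that
\begin{equation}\label{eq:recursion}
 \Gamma(n)\le K_2\max\{1,\Gamma(n^{1-\eps})\}\qquad(n\ge n_1).
\end{equation}
Both will be independent of $A,B,F,s,q$ and the maps. At most $1+\eps^{-1}\log\log n$ iterations of \eqref{eq:recursion} bring the argument below $n_1$. This gives $\Gamma(n)\le n_1K_2(\log n)^c$ for all $n\ge3$, with $c=\eps^{-1}\log K_2$. Taking $n=2+|A|$ proves the theorem.

Fix a large $n$, and put $\Gamma:=\Gamma(n)$. We may assume that $\Gamma>0$. Replacing $A$ and $B$ by a pair that attains the maximum, we may also assume that $|A|\le n$ and $|F|=\Gamma(s|A|+|B|)$.

\emph{Step 1: a mixing coupling.}
Repeatedly delete vertices of $A$ of degree less than $|F|/(2|A|)$ and vertices of $B$ of degree less than $|F|/(2|B|)$, keeping these thresholds fixed. Fewer than $|F|$ edges are deleted. The uniform measure $\lambda_0$ on the remaining edges satisfies, at the remaining vertices,
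\[
 \mu_0(a)\ge\frac1{2n},\qquad
 \lambda_0(b\mid a)\le\frac2{\Gamma s},\qquad
 \lambda_0(a\mid b)\le\frac2\Gamma.
\]
Let $K_0$ be given by Theorem~\ref{thm:key} for $\tau/8$, and choose $K>0$ with
\[
 k\exp\bigl(-K\eps/(4K_0)\bigr)<\eps/2.
\]
Apply Proposition~\ref{prop:tilt} with $\theta=1-K/\log n$ to obtain $\lambda$. As $n$ is large, there is an even integer $L$ with $\eps\log n/(4K_0)\le L\le\eps\log n/(2K_0)$. Then $k\theta^L<\eps/2$, and so
\begin{equation}\label{eq:mix}
 e^{-K_0L}\chi_L(\lambda)^{-k}>n^{-\eps}.
\end{equation}
Put $K_3:=32e^{6K}$, and call an edge of $F$ \emph{good} if
\[
 \lambda(a,b)\le\frac{K_3\mu(a)}{\Gamma s}
 \qquad\text{and}\qquad
 \lambda(a,b)\le\frac{K_3\nu(b)}{\Gamma}.
\]
Since $(2n)^{3(1-\theta)}\le e^{6K}$, the good edges have $\lambda$-mass at least $7/8$. We put $K_2:=16K_3$. If $\Gamma\le8K_3$, then \eqref{eq:recursion} holds, so assume that $\Gamma>8K_3$.

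\emph{Step 2: twins in light blocks.}
Order $A$ as in Lemma~\ref{lem:order}. Divide it into blocks of $t$ consecutive elements, leaving fewer than $t$ elements over. Call a block \emph{light} if its $\mu$-mass is at most $n^{2\eps-1}$. Let $A_1$ be the set of elements in no light block. For $n$ large in terms of $t$,
\[
 |A_1|\le t(n^{1-2\eps}+1)\le n^{1-\eps}.
\]

Fix $i\le t$ and $j\le q$. For $a\notin A_1$, put $\widehat a:=\{f(a),f(a')\}$, where $a'$ is the $i$-th element of the block of $a$. For $a\in A_1$, put $\widehat a:=\{f(a)\}$. For $b\in B$, put $\widehat b:=\{g_j(b)\}$. If a set $W$ splits $\widehat a$, then the block of $a$ is light, and $W$ splits the image of some consecutive pair in it. Thus, whenever $|W|\le k-1$,
\[
 \mu\{a:W\text{ splits }\widehat a\}\le n^{1-3\eps}\,n^{2\eps-1}=n^{-\eps}.
\]
By \eqref{eq:mix} and Theorem~\ref{thm:key}, the $\lambda$-probability that $\widehat b$ splits $\widehat a$ is less than $\tau/8$.

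Average this over $i$ and $j$, and apply Markov's inequality. Outside a set of $\lambda$-mass at most $1/8$, every edge $(a,b)$ with $a\notin A_1$ satisfies \eqref{eq:twins}, with $H$ the block of $a$. By our assumption, each $a$ lies on fewer than $s$ such edges. The good ones among them have total mass at most $K_3/\Gamma<1/8$. It follows that the good edges with $a\in A_1$ have mass at least $5/8$.

\emph{Step 3: a smaller graph.}
Keep only these last edges. Repeatedly delete vertices $a$ of degree less than $\Gamma s/(8K_3)$ and vertices $b$ of degree less than $\Gamma/(8K_3)$. Deleting $a$ removes mass at most $\mu(a)/8$, and deleting $b$ removes mass at most $\nu(b)/8$. The total loss is at most $1/4$, so nonempty sets $A_2\subseteq A_1$ and $B_2\subseteq B$ remain. They satisfy
\[
 |F\cap(A_2\times B_2)|
 \ge\frac{\Gamma}{8K_3}\max\{s|A_2|,|B_2|\}
 \ge\frac{\Gamma}{K_2}(s|A_2|+|B_2|).
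\]
Since $|A_2|\le n^{1-\eps}$, this proves \eqref{eq:recursion}.
\end{proof}

\begin{cor}[Bipartite bound]\label{cor:bip}
Let $E\subseteq A\times B$ be a finite restriction of a finitary relation. If no $t$ elements of $A$ have $s$ common neighbours, then
\[
 |E|\le C(\log(2+|A|))^c\,(s|A|+|B|).
\]
Here $c$ depends only on the witness, and $C$ only on the witness and $t$.
\end{cor}

\begin{proof}
Take $f$ and $g$ as in Definition~\ref{def:finitary}, padding tuples to a common length $N$. If the bound fails, apply Theorem~\ref{thm:twins} with $q=1$, $g_1=g$, and $\tau=1/2$, and with $2t$ and $4^ts$ in place of $t$ and $s$. Each of the resulting elements $b$ is adjacent to at least $t$ elements of $H$. Since $H$ has $4^t$ subsets, some $t$ elements of $H$ have $s$ common neighbours.
\end{proof}

\section{Hypergraph bounds}\label{sec:arity}

We use the following consequence of a theorem of Erd\H{o}s \cite{Erd}. For all $r$ and $t$ there is $t'$ such that every subset of density at least $1/2$ in a product of $r$ sets of size $t'$ contains a product of $t$-element sets.

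\begin{thm}[Upper bound for finitary hypergraphs]\label{thm:hyper}
Let $R\subseteq Y_1\times\cdots\times Y_r$ be finitary, with $r\ge2$. There is a constant $c$, and for every $t$ a constant $C$, such that every finite $K_{t,\ldots,t}$-free restriction $E=R\cap(B_1\times\cdots\times B_r)$ satisfies \eqref{eq:main}. The constants depend on $R$ only through $r$ and the witnesses.
\end{thm}

\begin{proof}
We may assume that every $B_j$ is nonempty. Put $\tau:=1/(2r)$, and let $t'$ be as above. Let $c_0\ge0$ and $C_0\ge1$ be constants for which Theorem~\ref{thm:twins} holds with $\tau$ and $t'$, in each of the $r$ witnessing structures. The constant $c_0$ does not depend on $t$. Put $\Xi:=2C_0(\log(2+n))^{c_0}$, and define
\[
 s_1:=t',\qquad
 s_j:=\Xi\,\bigl(s_{j-1}|B_j|+|B_1|\cdots|B_{j-1}|\bigr)\quad(2\le j\le r).
\]
Induction gives $s_j\le t'\,\Xi^{j-1}\delta(B_1,\ldots,B_j)$, where $\delta(B_1)=1$. It therefore suffices to prove that $|E|<s_r$, and we may then take $c=(r-1)c_0$.

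Suppose that $|E|\ge s_r$. By downward induction on $j$, we construct $t'$-element sets $H_i\subseteq B_i$ for $i>j$, and a set $F_j\subseteq B_1\times\cdots\times B_j$ with $|F_j|\ge s_j$, having the following property. For every $x\in F_j$, we have $(x,y)\in R$ for at least a fraction $1-(r-j)\tau$ of the tuples $y\in H_{j+1}\times\cdots\times H_r$. We start with $F_r=E$.

Let $j\ge2$, and put $A:=B_j$ and $B:=B_1\times\cdots\times B_{j-1}$. The witness for the $j$-th coordinate provides a map $f$ on $A$ and a map $g$ on $B\times H_{j+1}\times\cdots\times H_r$. After padding, both take values in the same power $M^N$. Apply Theorem~\ref{thm:twins} to $F_j$, with $s=s_{j-1}$ and the maps $g_y:=g(\cdot,y)$. We obtain $a\in B_j$, a $t'$-element set $H_j$, and a set $F_{j-1}$ of at least $s_{j-1}$ elements $b$ with $(b,a)\in F_j$. For each of them, \eqref{eq:twins} shows that
\[
 (b,a',y)\in R\quad\Longleftrightarrow\quad(b,a,y)\in R
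\]
for all but a fraction $\tau$ of the pairs $(a',y)\in H_j\times(H_{j+1}\times\cdots\times H_r)$. This completes the induction step.

Finally, choose a $t'$-element set $H_1\subseteq F_1$. The relation $E$ has density at least $1-(r-1)\tau\ge1/2$ in $H_1\times\cdots\times H_r$. So it contains a product of $t$-element sets, which is a contradiction.
\end{proof}

\section{Examples and lower bounds}\label{sec:examples}

We begin with a standard counting criterion for NIP.

\begin{lem}\label{lem:growth}
If an amalgamation class in a finite relational language has $2^{o(n^2)}$ members on $\{1,\ldots,n\}$, then its Fra\"iss\'e limit is NIP.
\end{lem}

\begin{proof}
If $\varphi(x;y)$ has infinite VC-dimension, then it induces each of the $2^{m^2}$ bipartite graphs on suitable tuples $a_1,\ldots,a_m,b_1,\ldots,b_m$. By quantifier elimination, the graph is determined by the equalities among the $O(m)$ coordinates and the structure induced on them. There are only $2^{o(m^2)}$ possibilities for these data.
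\end{proof}

As in \cite{GMTY}, a relation on a valued vector space $(V,v)$ is \emph{semilinear} if it is a Boolean combination of comparisons $v(F(x))>v(G(x))$, where $F$ and $G$ are affine maps into $V$.

\begin{prop}[Finitary relations]\label{prop:examples}
Finitary relations on a fixed product are closed under Boolean combinations. The following relations are finitary:
\begin{enumerate}
\item semilinear relations in ordered vector spaces;
\item semilinear relations in valued vector spaces;
\item relations definable in a $(2,1)$-semi-equational theory or in a one-based stable theory.
\end{enumerate}
In (1) and (2), the witnesses depend only on the form of the Boolean combination.
\end{prop}

\begin{proof}
It suffices to consider one partition of the coordinates into two groups $y$ and $z$. The disjoint union of two finitely homogeneous NIP structures, with a predicate for each summand, is finitely homogeneous. It is NIP because its atomic formulas are NIP. Concatenating the maps of Definition~\ref{def:finitary} now proves closure under Boolean combinations.

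A linear inequality can be written as $F_1(y)<F_2(z)$. Every relation of this form, with values in any linear order, has the witness $(\mathbb Q,<)$. This proves (1).

For (2), let $\mathcal U$ be the class of finite sets with a quaternary relation of the form $d(x_1,x_2)<d(x_3,x_4)$, for some ultrametric $d$. This is an amalgamation class. Indeed, suppose that $S_1,S_2\in\mathcal U$ meet in a common substructure $S_0$. After monotone rescalings, their ultrametrics $d_1,d_2$ agree on $S_0$. For $x\in S_1$ and $x'\in S_2$, put
\[
 d(x,x'):=\min_{w\in S_0}\max\{d_1(x,w),d_2(w,x')\},
\]
or take a sufficiently large constant if $S_0$ is empty. This defines an ultrametric extending both $d_1$ and $d_2$.

An ultrametric space on $n$ points can be ordered so that its balls are intervals. Each distance is then the maximum of the distances between the intervening consecutive points. Hence $\mathcal U$ has at most $n!\,n^n$ members on $\{1,\ldots,n\}$, and its limit is NIP by Lemma~\ref{lem:growth}.

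Every finite subset of $V$, with the relation $v(x_1-x_2)>v(x_3-x_4)$, belongs to $\mathcal U$ and so embeds in this limit. An affine valuative comparison can be written as
\[
 v(F_1(y)-F_2(z))>v(G_1(y)-G_2(z)).
\]
Composing $y\mapsto(F_1(y),G_1(y))$ and $z\mapsto(F_2(z),G_2(z))$ with such an embedding proves (2).

For (3), every $(2,1)$-semi-equation is an intersection of two relations of the form $F_1(y)<F_2(z)$ \cite[Proposition~2.23]{CM}. In a one-based stable theory, every partitioned formula is a Boolean combination of weakly normal formulas \cite{HP}. For a weakly normal formula, each $y$ lies in boundedly many distinct fibres. Send $z$ to a label for its fibre, and $y$ to the list of labels of the fibres containing it, padded with a dummy label. The relation becomes a disjunction of equalities, so an infinite set provides a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:C}]
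If $\M$ is NIP, then the relation defined by $\varphi(x_1,\ldots,x_r;b)$ is finitary. Including $b$ in the second group of coordinates makes the witnesses independent of $b$. So Theorem~\ref{thm:hyper} gives part (1).

If $\M$ is not NIP, then some formula induces every finite bipartite graph. In particular, it induces the incidence graphs of the finite projective planes. These are $K_{2,2}$-free and have $\Omega(n^{3/2})$ edges, which proves part (2).

Every member of an amalgamation class embeds in its Fra\"iss\'e limit, and embeddings preserve quantifier-free formulas. Corollary~\ref{cor:C} thus follows from Lemma~\ref{lem:growth} and part (1).
\end{proof}

\begin{cor}\label{cor:field}
The theory of a finitely homogeneous NIP structure does not locally trace define an infinite domain. In particular, it does not locally trace define an infinite field.
\end{cor}

\begin{proof}
Bounds of the form $O_\eta(n^{1+\eta})$ for every $\eta>0$ are preserved under local trace definability, and they fail in every infinite domain \cite[Lemma~3.4 and Proposition~3.8]{Wal2}. Apply Theorem~\ref{thm:A}.
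\end{proof}

\begin{rem}
The form of \eqref{eq:main} cannot be improved. Incidence between points and $d$-dimensional axis-parallel boxes is definable in $(\mathbb Q,<)$. It has $K_{2,2}$-free restrictions with
\[
 \Omega\!\left(n\left(\frac{\log n}{\log\log n}\right)^{d-1}\right)
\]
edges; see \cite{CH}. So a power of the logarithm is necessary, and its exponent must depend on the formula even when the structure is fixed.
\end{rem}

\begin{thebibliography}{GMMTY}

\bibitem[AG]{AG} R.~Ahlswede and P.~G\'acs, \emph{Spreading of sets in product spaces and hypercontraction of the Markov operator}, Ann. Probab. \textbf{4} (1976), 925--939.

\bibitem[BCSTT]{BCSTT} A.~Basit, A.~Chernikov, S.~Starchenko, T.~Tao, and C.-M.~Tran, \emph{Zarankiewicz's problem for semilinear hypergraphs}, Forum Math. Sigma \textbf{9} (2021), e59.

\bibitem[CMY]{CMY} J.~Cardinal, R.~McCarty, and Y.~Yuditsky, \emph{Biclique decompositions from Welzl orders}, arXiv:2606.09785.

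\bibitem[CH]{CH} T.~M. Chan and S.~Har-Peled, \emph{On the number of incidences when avoiding an induced biclique in geometric settings}, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2023.

\bibitem[CW]{CW} B.~Chazelle and E.~Welzl, \emph{Quasi-optimal range searching in spaces of finite VC-dimension}, Discrete Comput. Geom. \textbf{4} (1989), 467--489.

\bibitem[CGS]{CGS} A.~Chernikov, D.~Galvin, and S.~Starchenko, \emph{Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. \textbf{26} (2020), no.~25.

\bibitem[CM]{CM} A.~Chernikov and A.~Mennen, \emph{Semi-equational theories}, J. Symb. Log. \textbf{90} (2025), 391--422.

\bibitem[CS]{CS} A.~Chernikov and S.~Starchenko, \emph{Combinatorics in one-based and related structures}, arXiv:2606.08740.

\bibitem[Erd]{Erd} P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

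\bibitem[FPSSZ]{FPSSZ} J.~Fox, J.~Pach, A.~Sheffer, A.~Suk, and J.~Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 1785--1810.

\bibitem[GMMTY]{GMMTY} H.~Gou, M.~Mirabi, M.~Mittal, C.-M.~Tran, and Z.~Yang, \emph{Almost-linear Zarankiewicz bounds in $1$-semi-equational theories}, arXiv:2608.25464.

\bibitem[GMTY]{GMTY} H.~Gou, M.~Mittal, C.-M.~Tran, and Z.~Yang, \emph{On Zarankiewicz's bounds for valued vector spaces}, arXiv:2607.16772.

\bibitem[HP]{HP} E.~Hrushovski and A.~Pillay, \emph{Weakly normal groups}, Logic Colloquium '85, North-Holland, 1987, 233--244.

\bibitem[KST]{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem[Mac]{Mac} D.~Macpherson, \emph{A survey of homogeneous structures}, Discrete Math. \textbf{311} (2011), 1599--1634.

\bibitem[Sim]{Sim} P.~Simon, \emph{NIP $\omega$-categorical structures: the rank 1 case}, arXiv:1807.07102.

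\bibitem[Sze]{Sze} B.~Szegedy, \emph{An information theoretic approach to Sidorenko's conjecture}, arXiv:1406.6738.

\bibitem[ST]{ST} E.~Szemer\'edi and W.~T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem[Ton]{Tong} M.~Tong, \emph{Combinatorics in 1-semi-equational theories}, arXiv:2609.07475.

\bibitem[Wal1]{Wal1} E.~Walsberg, \emph{Trace definability I: preservation and characterizations}, arXiv:2504.05566.

\bibitem[Wal2]{Wal2} E.~Walsberg, \emph{Trace definability II: model-theoretic linearity}, arXiv:2605.12323.

\bibitem[Wel]{Wel} E.~Welzl, \emph{Partition trees for triangle counting and other range searching problems}, Proc. Fourth Annual Symposium on Computational Geometry, 1988, 23--33.

\end{thebibliography}
\end{document}
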